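\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calN}{{\mathcal N}}

\title{The homology of the Milnor fibre of line singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\C^{n+1},0)\to(\C,0)$ be an analytic germ whose critical locus is a line, and let $F$ be its Milnor fibre. We determine which groups occur as $H_{n-1}(F,\Z)$. For $n\geq 3$ all finitely generated abelian groups occur. For $n=2$ the exceptions are the finite groups which have some summand $\Z_{2^i}$ exactly once. This answers a question of Massey.
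\end{abstract}

\maketitle

\section{Introduction}

The Milnor fibre $F$ of a germ $f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point is, up to homotopy, a wedge of $n$--spheres \cite{Milnor}. Hence a single integer describes its homotopy type, and its homology is torsion free.

Much less is known when the critical locus $\Sigma$ is a curve. In this case $F$ is an $(n-2)$--connected complex of dimension at most $n$ \cite{KM}. Besides the free group $H_n(F)$ there is a second group, $H_{n-1}(F)$, and one would like to know what this group can be.

The most studied germs of this kind are the \emph{line singularities}, those for which $\Sigma$ is smooth. If the transversal type is $A_1$, then $F$ is a wedge of spheres by a theorem of Siersma \cite{Si}. De Jong proved the same for the types $A_2$, $A_3$, $D_4$, $E_6$, $E_7$, $E_8$ \cite{dJ}. For similar results with higher dimensional $\Sigma$ see \cite{dBM} and the references there. For an arbitrary transversal type, L\^e and Massey bound the number of generators of $H_{n-1}(F)$ \cite{LM}. On the other hand, torsion does appear when $\Sigma$ is reducible. The cone over Zariski's three--cuspidal quartic is singular along three lines and has $\pi_1(F)=\Z_3$, cf. \cite{Za}. Yoshinaga found $2$--torsion for an arrangement of $16$ planes in $\C^3$ \cite{Yo}. Germs with large critical loci have a great variety of Milnor fibres \cite{dB}. Massey \cite[Remark 5.3]{Ma} asks whether torsion can exist at all when $\Sigma$ is smooth, or even when it is irreducible.

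We show that it can, and we give the complete list of the groups $H_{n-1}(F)$ of line singularities in every dimension (Theorem \ref{th:main}). If $n\geq3$, then every finitely generated abelian group is on the list. If $n=2$, then a group is missing exactly when it is finite and some $\Z_{2^i}$ occurs just once in its primary decomposition. The missing groups do not occur as $H_1(F)$ for any reduced germ. Thus the smoothness of $\Sigma$ puts no restriction on $H_{n-1}(F)$. For $n=2$ we also characterize the finite groups $\pi_1(F)$. We do not prescribe the rank of $H_n(F)$, nor the transversal type.

Our germs are obtained from a weighted homogeneous polynomial by adding one monomial of high degree, as in Iomdin's series \cite{Io}. The polynomial defines a very singular affine divisor, and the monomial smooths it. Beforehand, the singular points whose smoothing would kill the desired group are sent to infinity, where they merge into the single line $\Sigma$. This step is an affine modification in the sense of \cite{KZ}, and it is close to the Cremona constructions of plane curves in \cite{Deg,Ul,Ga}. For $n\geq 3$ the divisor encodes a simplicial complex, in the spirit of Kapovich and Koll\'ar \cite{KK}. For $n=2$ it is a non--reduced curve, and we control its group by Nori's weak Lefschetz theorem \cite{No}. Kulikov \cite{Ku} treats a parallel realization problem for the Alexander modules of Hurwitz curves, which in general are not algebraic.

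Section 2 collects the tools common to both cases. Section 3 treats germs in $\C^4$, and Section 4 germs in $\C^3$. The list of homology groups is deduced in Section 5. In Section 6 we give examples, including explicit equations.

We write $\Z_m$ for the cyclic group of order $m$, and we put $\Lambda=\Z[t,t^{-1}]$. Unless stated otherwise, homology has integer coefficients.

\section{Preliminaries}

\subsection{}\label{ss:not}
Let $f:(\C^{n+1},0)\to(\C,0)$, $n\geq 2$, be a reduced germ with $r$ irreducible factors. Let $B$ be a Milnor ball and $X=\{f=0\}$. We call $f$ a \emph{line singularity} if its critical locus $\Sigma$ is, as a set, a smooth curve. The \emph{local group} of $f$ is $\Gamma_f=\pi_1(B\setminus X)$. The winding number of $f$ gives an exact sequence
\[ 1\to\pi_1(F)\to\Gamma_f\to\Z\to1. \]

Assume that a space $Z$ carries a nowhere vanishing complex function, which will always be clear from the context. Then $H_*(Z,\Lambda)$ denotes the homology of the associated infinite cyclic covering. In particular $H_*(B\setminus X,\Lambda)=H_*(F)$, with $t$ acting as the monodromy. Since $H_1(B\setminus X)=\Z^r$, the Wang sequence gives
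\begin{equation}\label{eq:coinv}
H_1(F)/(t-1)H_1(F)\cong\Z^{r-1}.
\end{equation}

\subsection{The complement of a nearby level set}
Let $q$ be a holomorphic function on a closed ball or polydisc $M$, and let $\Delta\subset \C$ be the closed disc of radius $\delta$ about $0$. Assume that $q$ is a locally trivial fibration over $\Delta\setminus\{0\}$. Set $M^+=\{|q|\geq\delta\}$ and $\calT=\{|q|\leq\delta\}$, and let $\Psi$ be the fibre over a point of $\partial \Delta$.

\begin{lemma}\label{lem:push}
For $0<|s|<\delta$ the space $M\setminus\{q=s\}$ is homotopy equivalent, relative to $M^+$, to the space obtained by gluing $M^+$ and $\calT$ along $\Psi$ only. In particular,
$H_*(M\setminus\{q=s\},M^+;\Lambda)=\Lambda\otimes H_*(\calT,\Psi)$.
\end{lemma}

\begin{proof}
Take a disc $\Delta'\subset\Delta\setminus\{s\}$ which has $0$ in its interior and touches $\partial\Delta$ at one point. Then $\Delta\setminus\{s\}$ deformation retracts onto $\partial\Delta\cup\Delta'$, and $\Delta$ onto $\Delta'$. Both retractions fix a neighbourhood of $0$, hence they lift along $q$. This proves the first statement. The second one follows by excision, since $q-s$ has a logarithm on $q^{-1}(\Delta')$.
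\end{proof}

\subsection{The germs and their slices}\label{ss:slices}
We will be in one of the following two situations.

(A) \ $p\in\C[u,v]$ and $h=1$.

(B) \ $p\in\C[u,v,w]$ is monic in $w$, and $h=u$.

\noindent Write $D=\{p=0\}$, $U=\{p\neq0\}$ and $X_s=\{p=sh\}$. Set $M_R=\{|u|^2+|v|^2\leq R^2\}$; in case (B) the coordinate $w$ is unrestricted. For large $R$, by semialgebraic triviality, the affine space deformation retracts onto $M_R$ in a way that preserves $D$ and $U$.

We call $(R,s)$ \emph{regular} if $p-sh$ is a submersion along $X_s\cap M_R$ and $X_s$ is transversal to $\partial M_R$. We assume:
\begin{equation}\label{eq:reg}
\mbox{for each large $R$, the pair $(R,s)$ is regular for all small $s\neq0$.}
\end{equation}
In case (A) this is automatic. Indeed, $p$ has finitely many critical values, and near a point of $D\cap\partial M_R$ it is a power of a local coordinate whose zero set is transversal to $\partial M_R$.

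Let $P=x^mp(y/x,z/x)$, respectively $P=x^mp(y/x,z/x,w/x^e)$, be the homogenization of $p$. Here $w$ has a given weight $e$, and $m$ is the weighted degree of $p$. Our germs are
\begin{equation}\label{eq:f}
f=P-x^{m+k}\,h(y/x),\qquad k\gg0.
\end{equation}
On a slice $x={\rm const}\neq0$ we use the rescaled coordinates, in which $f=x^m(p-x^kh)$. The Euler vector field sends $f$ to $mf-kx^{m+k}h(y/x)$. Therefore
\begin{equation}\label{eq:euler}
x^{m+k}\,h(y/x)=0\ \ \mbox{on the singular locus of $X$.}
\end{equation}
For $0<\eta\ll\epsilon\leq1$ put $W=\{|x|\leq\eta,\ |y|^2+|z|^2\leq\epsilon^2\}$ and $W^*=W\setminus\{x=0\}$.

\begin{lemma}\label{lem:slice}
There is an integer $\theta>0$ such that $(R,s)$ is regular whenever $R$ is large and $0<|s|\leq R^{-\theta}$. If $k>\theta$, then $x:W^*\setminus X\to\{0<|x|\leq\eta\}$ is a locally trivial fibration. Its fibre is $M_R\setminus X_s$, where $R=\epsilon/|x|$, $s=x^k$ and $|s|<R^{-\theta}$.
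\end{lemma}

\begin{proof}
Let $\tau(R)$ be the largest $\tau\leq 1$ such that $(R,s)$ is regular for $0<|s|<\tau$. This function is semialgebraic, and it is positive for large $R$ by (\ref{eq:reg}). Hence $\tau(R)>R^{-\theta}$ for some $\theta$ and all large $R$. Since $|x|^k<(|x|/\epsilon)^\theta$, Ehresmann's theorem applies to the pair $(W^*,X\cap W^*)$.
\end{proof}

\subsection{Wirtinger groups}\label{ss:wirt}
A \emph{Wirtinger group} is a group $\Pi$ with generators $x_1,\dots,x_l$, $l\geq1$, and defining relations of the form $gx_ig^{-1}=x_j$. It has a homomorphism $\deg:\Pi\to\Z$ with $\deg x_i=1$. By the local Zariski--van Kampen method (cf. \cite{HL}) every $\Gamma_f$ is a Wirtinger group. Its generators are meridians of $X$, so $\deg$ is the winding number of $f$.

Let $Q$ be a finite generating set of a group $\Pi'$, and assume that $Q$ is the union of $r\geq 1$ conjugacy classes. Following \cite{Jo}, set
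\[ \As(Q)=\langle\, e_a\ (a\in Q)\ \mid\ e_ae_be_a^{-1}=e_{aba^{-1}}\,\rangle . \]
This is a Wirtinger group with abelianization $\Z^r$. Let $\varphi:\As(Q)\to\Pi'$ be the surjection $e_a\mapsto a$. The relations give
\begin{equation}\label{eq:As}
g\,e_b\,g^{-1}=e_{\varphi(g)b\varphi(g)^{-1}}\qquad(g\in\As(Q),\ b\in Q).
\end{equation}

\begin{lemma}\label{lem:As}
(a) The kernel of $\varphi$ is central, and the commutator subgroup of $\As(Q)$ is finite.

(b) Let $\Pi$ be a Wirtinger group with finite commutator subgroup, and let $Q$ be the set of conjugates of its generators. Then $Q$ is finite, the centre of $\Pi$ has finite index, and $\Pi\cong\As(Q)$.
\end{lemma}

\begin{proof}
(a) By (\ref{eq:As}), an element which acts trivially on the finite set $Q$ is central. So the centre contains $\ker\varphi$ and has finite index. By Schur's theorem the commutator subgroup is finite.

(b) All conjugacy classes of $\Pi$ are finite, which gives the first two statements. By (\ref{eq:As}), the rule $x_i\mapsto e_{x_i}$ defines a surjection $\Pi\to\As(Q)$. It is a section of $\varphi$, hence an isomorphism.
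\end{proof}

\section{The germ associated with a simplicial complex}

In this section we realize a given finitely generated abelian group $A$ as $H_2(F)$ for a line singularity in $\C^4$.

\subsection{The complex $K$}
Choose a finite connected simplicial complex $K$ of dimension at most two with $H_1(K)\cong A$. Let its vertices be $1,\dots,d$, with $d\geq4$. We can assume that any two vertices span an edge. Indeed, otherwise there are two non--adjacent vertices $i,j$ with a common neighbour $l$. Adding the edge $ij$ together with the triangle $ijl$ does not change the homotopy type, and we repeat this step.

\subsection{The divisor $D$}\label{ss:D}
Take general affine functions $\alpha_j=\lambda_j+\mu_ju+\nu_jv$, $1\leq j\leq d$, and consider the planes $\{w=\alpha_j\}$ in $\C^3$. We use the following consequences of generality.
\begin{itemize}
\item The numbers $\nu_j$ are distinct and non--zero.
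\item Any three planes meet in a single point $q_{ijl}$, and no four planes meet.
\item The numbers $c_{ijl}=u(q_{ijl})$ are distinct and non--zero.
\item If $c$ is one of the $c_{ijl}$, then $\alpha_1(c,0),\dots,\alpha_d(c,0)$ are distinct.
\end{itemize}
Let $b(u)=\prod(u-c_{ijl})$, where the product runs over the triples which are \emph{not} triangles of $K$. Define
\[ \beta(u,v,w)=\big(u,\ b(u)(v+u^2),\ w\big),\qquad a_j=\alpha_j\circ\beta,\qquad p=\prod_{j=1}^d(w-a_j). \]
We are in case (B) of \ref{ss:slices}, with $D=\bigcup_j D_j$ and $D_j=\{w=a_j\}$. The polynomial $a_j$ has degree $e=\deg b+2$ and leading form $\nu_ju^e$. We give $w$ this weight $e$.

The map $\beta$ is an isomorphism off the planes $E_c=\{u=c\}$, $b(c)=0$. On these planes the $D_j$ are disjoint. Hence $D$ has simple normal crossings, and:
\begin{itemize}
\item $u$ maps the curve $C_{ij}=D_i\cap D_j$ isomorphically onto $\C\setminus\{b=0\}$;
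\item $D_i\cap D_j\cap D_l$ is a point if $ijl\in K$, and it is empty otherwise;
\item $h=u$ vanishes at exactly one point $o_{ij}$ of $C_{ij}$, and this is not a triple point.
\end{itemize}
Near a singular point of $D$ there are local coordinates in which $X_s$ is given by
\begin{equation}\label{eq:models}
\xi_1\xi_2=s,\qquad \xi_1\xi_2\xi_3=s,\qquad\mbox{or}\qquad \xi_1\xi_2=s\xi_3 .
\end{equation}
The second form holds at the triple points, the third at the points $o_{ij}$, and the first at the remaining points of $C_{ij}$. For large $R$ the triple points and the $o_{ij}$ are in the interior of $M_R$, and all the $D_j$ and $C_{ij}$ are transversal to $\partial M_R$. Thus (\ref{eq:reg}) holds.

\subsection{The complement of $D$}
Let $\gamma_1,\dots,\gamma_d$ be the standard basis of $\Z^d=\pi_1((\C^*)^d)$. Let $L\subset \Z^d$ be the lattice of vectors with coordinate sum zero.

\begin{lemma}\label{lem:U}
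The map $(w-a_1,\dots,w-a_d):U\to(\C^*)^d$ induces isomorphisms $H_1(U,\Lambda)\cong L$ and $H_2(U,\Lambda)\cong\bigwedge^2L$.
\end{lemma}

\begin{proof}
Let $U_0$ be the complement of the planes $\{w=\alpha_j\}$. By Hattori's theorem \cite{Ha}, $U_0$ has the homotopy type of the $3$--skeleton of the torus $(S^1)^d$. So $\pi_1(U_0)=\Z^d$ and $\pi_2(U_0)=0$, and the corresponding statement holds for $U_0$.

The map $\beta:U\to U_0$ is transversal to each $E_c$, and $\beta^{-1}(E_c)=E_c$. It identifies $U^\circ=U\setminus\bigcup E_c$ with $U_0\setminus\bigcup E_c$. Hence it maps the Gysin sequence with coefficients in $\Lambda$
\[ \bigoplus_c H_{i-1}(U\cap E_c)\to H_i(U^\circ)\to H_i(U)\to\bigoplus_cH_{i-2}(U\cap E_c)\to H_{i-1}(U^\circ) \]
to the analogous sequence for $U_0$. The space $U\cap E_c$ is a trivial $\C$--bundle over its image $U_0\cap E_c\cap\{v=0\}$. This image is a general fibre of $v:U_0\cap E_c\to\C$, so its loops generate $\pi_1(U_0\cap E_c)$. Therefore $U\cap E_c\to U_0\cap E_c$ is bijective on $H_0(\cdot,\Lambda)$ and onto on $H_1(\cdot,\Lambda)$. Now apply the five lemma for $i=1,2$.
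\end{proof}

\subsection{The complement of $X_s$}

\begin{prop}\label{pr:Phi}
Let $R$ be large, $0<|s|\leq R^{-\theta}$ and $\Phi=M_R\setminus X_s$. Then $H_1(\Phi,\Lambda)=0$, and $H_2(\Phi,\Lambda)$ is a quotient of $H_1(K)$ on which $t$ acts trivially.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice} we may take $s$ positive and as small as we wish. Let $U'$ be the complement in $M_R$ of a thin regular neighbourhood of $D$. It is homotopy equivalent to $U$. For small $s$ we have $|su|<|p|$ on $U'$. Hence $U'\subset\Phi$, and the functions $p$ and $p-su$ define the same covering of $U'$.

\vspace{1mm}

{\bf Step 1.} \emph{The homology of the pair $(\Phi,U')$.}
Let $\calN$ be a small regular neighbourhood of $\bigcup C_{ij}$ in $M_R$. Outside $\calN$ the hypersurface $X_s$ is a small push--off of $D$. By excision we may therefore restrict the pair to $\calN$. We decompose $\calN$ into polydiscs about the triple points and the points $o_{ij}$, and tubes about the remaining parts $C_{ij}^\circ$ of the curves $C_{ij}\cap M_R$. Each $C_{ij}^\circ$ is connected. We go through the three models (\ref{eq:models}), with coefficients in $\Lambda$.

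(1) On a slice transversal to $C_{ij}^\circ$ we apply Lemma \ref{lem:push} to $\xi_1\xi_2$. Here $\calT$ is contractible and $\Psi\simeq S^1$. So the relative homology is $\Lambda$, placed in degree $2$. It has a generator $e_{ij}=-e_{ji}$ whose boundary is the vanishing loop, of class $\gamma_i-\gamma_j\in L$. It follows that the tube about $C_{ij}^\circ$, or about any of its boundary circles, has no relative homology in degrees $\leq1$, and that its $H_2$ is generated by $e_{ij}$.

(2) At a triple point $\Psi\simeq S^1\times S^1$. Again there is no relative homology in degrees $\leq 1$, and $H_2=\Lambda\otimes H_1(\Psi)$. The three vanishing loops generate $H_1(\Psi)$ and have sum zero. So $H_2$ is generated by $e_{ij}$, $e_{jl}$, $e_{li}$, and these classes, multiplied by suitable powers of $t$, have sum zero.

(3) At $o_{ij}$ the function $\xi_1\xi_2-s\xi_3$ is weighted homogeneous with positive weights. Hence the complement of its zero set in the polydisc is homotopy equivalent to the complement in $\C^3$, which is $\C^2\times\C^*$. Its infinite cyclic covering is contractible. The covering of the local part of $U'$ is homotopy equivalent to the vanishing loop. So the relative homology is $\Lambda/(t-1)$, placed in degree $2$ and generated by $e_{ij}$.

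By the Mayer--Vietoris sequence $H_1(\Phi,U';\Lambda)=0$, and $H_2(\Phi,U';\Lambda)$ is generated by the $e_{ij}$. By (3) they satisfy $te_{ij}=e_{ij}$. Then by (2) they satisfy $e_{ij}+e_{jl}+e_{li}=0$ for every triangle of $K$. In terms of the simplicial chains of $K$ we obtain maps
\begin{equation}\label{eq:chains}
C_1(K)/\partial C_2(K)\twoheadrightarrow H_2(\Phi,U';\Lambda)\stackrel{\partial}{\longrightarrow}H_1(U',\Lambda)=L,
\end{equation}
whose composition is, up to sign, the simplicial boundary. Thus the second map is onto, and its kernel is a quotient of $H_1(K)$. In particular $H_1(\Phi,\Lambda)=0$.

\vspace{1mm}

{\bf Step 2.} \emph{The map $H_2(U',\Lambda)\to H_2(\Phi,\Lambda)$ is zero.}
Fix any three distinct indices $i,j,l$, whether or not they form a triangle of $K$. Let $c\subset C_{ij}$ be the loop along which $u$ describes a small circle about $c_{ijl}$. As $R$ is large, $c$ lies in the interior of $M_R$. Along $c$ the function $w-a_l$ has winding number $1$. The function $u$ and the $w-a_{l'}$ with $l'\notin\{i,j,l\}$ have winding number $0$.

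Near $c$ we use the coordinates $u$, $\xi_2=w-a_j$ and $\xi_1=p/(u\xi_2)$. For a small $\rho>0$ consider the solid torus
\[ \{u\in u(c),\ \ \xi_2=-\bar\xi_1,\ \ |\xi_1|\leq\rho\}. \]
On it $p-su=-u(|\xi_1|^2+s)$. So it lies in $\Phi$, and it lifts to the infinite cyclic covering. Its boundary misses $D$, hence we can assume that it lies in $U'$. The meridian of this boundary torus has class $\gamma_i-\gamma_j$, and its longitude $\xi_1={\rm const}$ has class $\gamma_l-\gamma_i$. By Lemma \ref{lem:U}, the element $(\gamma_j-\gamma_i)\wedge(\gamma_l-\gamma_i)$ of $H_2(U',\Lambda)$ therefore dies in $H_2(\Phi,\Lambda)$. These elements generate $\bigwedge^2L$.

By Step 2, $H_2(\Phi,\Lambda)$ is the kernel of the second map in (\ref{eq:chains}).
\end{proof}

\subsection{The germ}
Put $A_j=x^ea_j(y/x,z/x)$ and $m=de$. The germ (\ref{eq:f}) is
\[ f=\prod_{j=1}^d\big(w-A_j(x,y,z)\big)-x^{m+k-1}y . \]

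\begin{thm}\label{th:C4}
For $k\gg0$ the critical locus of $f$ is the $z$--axis, and $H_2(F)\cong H_1(K)$. The monodromy acts trivially on this group.
\end{thm}

\begin{proof}
\emph{The critical locus.} Consider a singular point of $X$ with $x\neq0$. By (\ref{eq:euler}) it has $u=0$. So in its slice $p=0$ and $dp=s\,du$, with $s=x^k\neq0$. This is impossible: at a singular point of $D$ we have $dp=0$, and at a smooth point $\partial p/\partial w\neq0$. On $x=0$ we have $f=\prod_j(w-\nu_jy^e)$, and $f=\partial f/\partial w=0$ forces $y=w=0$. Conversely, $f\in(x,y,w)^2$. Hence $\Sigma=\{x=y=w=0\}$.

\vspace{1mm}

\emph{$H_2(F)$ is a quotient of $H_1(K)$.} Let $\Phi$ be the fibre in Lemma \ref{lem:slice}. Since $H_1(\Phi,\Lambda)=0$, the Wang sequence shows that $H_2(\Phi,\Lambda)\to H_2(W^*\setminus X,\Lambda)$ is onto. Next, we have the Gysin sequence with coefficients in $\Lambda$
\[ H_2(W^*\setminus X)\to H_2(W\setminus X)\to H_0\big((W\setminus X)\cap\{x=0\}\big)\to H_1(W^*\setminus X). \]
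The third group is $\Z$, because $f|_{x=0}$ is reduced. Its generator goes to a loop on which $x$ has winding number $1$. So the last map is injective and the first one is onto.

As $f$ is a Weierstrass polynomial in $w$, we can bound $|w|$ without changing the homotopy type of $W\setminus X$. For small $\epsilon$ this places $W$ between two Milnor balls, so $H_2(W\setminus X,\Lambda)\to H_2(F)$ is onto. By Proposition \ref{pr:Phi}, $H_2(F)$ is a quotient of $H_1(K)$ with trivial monodromy.

\vspace{1mm}

\emph{$H_1(K)$ is a quotient of $H_2(F)$.} From now on we write $X$ for $X\cap B$. The fibre $F$ is simply connected \cite{KM}, and $t=1$ on $H_2(F)$. So the Wang sequence gives $H_2(F)\cong H_2(B\setminus X)$. Since $B\setminus\Sigma\simeq S^5$, the Gysin sequence gives $H_2(B\setminus X)\cong H_1(X\setminus\Sigma)$. It suffices to construct a map $X\setminus\Sigma\to K$ which is onto on $H_1$.

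If $J\subset\{1,\dots,d\}$ is not a simplex of $K$, then the differences $A_i-A_j$ with $i,j\in J$ have common zeros only on $\{x=y=0\}$. By the Nullstellensatz there is $\kappa>e$, independent of $k$, such that for every such $J$ their ideal contains $(x,y)^{\kappa-1}$. Put $\sigma=(|x|^2+|y|^2)^{1/2}$. This function is positive on $X\setminus\Sigma$. Set
\[ O_j=\{\,|w-A_j|<\sigma^\kappa\,\}\subset X\setminus\Sigma . \]
On $X$ we have $\prod_j|w-A_j|\leq\sigma^{m+k}$. So the $O_j$ cover $X\setminus\Sigma$ once $m+k>d\kappa$. If $J$ is not a simplex, then on $\bigcap_{j\in J}O_j$ we have $\sigma^{\kappa-1}\leq{\rm const}\cdot\sigma^\kappa$. So this intersection is empty when $B$ is small. Hence a partition of unity subordinate to the $O_j$ defines a map $\psi:X\setminus\Sigma\to K$.

Fix a large $R$, then a very small $x\neq0$, and regard $X_{x^k}\cap M_R$ as a subset of $X\setminus\Sigma$. Outside $\calN$ it consists of $d$ connected sheets, close to the $D_j$. Since $\kappa>e$, the $j$--th sheet meets only $O_j$, and $\psi$ maps it to the vertex $j$. The $i$--th and $j$--th sheets are joined by a path through the neck $\xi_1\xi_2=s$ at a general point of $C_{ij}$. This path meets only $O_i$ and $O_j$, so $\psi$ maps it into the edge $ij$. Therefore every edge loop of $K$ is homotopic to the image of a loop.

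\vspace{1mm}

Two finitely generated abelian groups which are quotients of each other are isomorphic. This ends the proof.
\end{proof}

\section{The local group in the surface case}

For $n=2$ a trivial monodromy excludes torsion, by (\ref{eq:coinv}). So a different construction is needed, and we prescribe the whole local group.

\subsection{The vanishing subgroup}\label{ss:V}
We work in case (A) of \ref{ss:slices}, under the following assumptions.

(i) \ The leading form of $p$ is a constant multiple of $u^m$.

(ii) \ The polynomial $p$ has a multiple factor.

(iii) \ Each connected component of $D$ contains an irreducible component along which $p$ vanishes to order one.

\vspace{1mm}

Let $\lk:\pi_1(U)\to\Z$ be the winding number of $p$. For a neighbourhood $N$ of $D$, let $V_N\subset\pi_1(U)$ be the normal subgroup generated by the loops in $N\setminus D$ which are contractible in $N$ and have $\lk=0$. Let $R$ be large and $0<|s|<\delta=R^{-\theta}$. We apply Lemma \ref{lem:push} to $p$ on $M_R$. Note that the inclusion $M^+\subset U$ is a homotopy equivalence.

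\begin{lemma}\label{lem:V}
The subgroup $V=V_N$ is the same for all sufficiently small $N$. The inclusion of $M^+$ induces an isomorphism $\pi_1(U)/V\cong\pi_1(M_R\setminus X_s)$.
\end{lemma}

\begin{proof}
Let $\calT'$ be a connected component of $\calT$, and let $\Psi'=\Psi\cap\calT'$. By (iii), $\calT'\setminus D$ contains a meridian of $D$ with $\lk=1$. Hence $\Psi'$ is connected, and $\pi_1(\Psi')$ is the kernel of $\lk$ on $\pi_1(\calT'\setminus D)$. This meridian is contractible in $\calT'$, so $\pi_1(\Psi')\to\pi_1(\calT')$ is onto. By Lemma \ref{lem:push} and van Kampen's theorem, $\pi_1(M_R\setminus X_s)=\pi_1(U)/V_\calT$, where $V_\calT$ is defined in the same way as $V_N$.

The group $V_\calT$ does not change when $\delta$ decreases. So $V_\calT\subset V_N$ for every $N$. If $N$ is small, then the retraction onto $M_R$ maps $N$ into $\calT$, and so $V_N\subset V_\calT$.
\end{proof}

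\subsection{The local group of $f=P-x^{m+k}$}
Let $\ell\in\pi_1(U)$ be the class of a large circle in a general line of $\C^2$. It is well defined up to conjugation.

\begin{prop}\label{pr:Gamma}
For $k>\theta$ the germ $f$ is a line singularity. The group $\Gamma_f$ is the largest quotient of $\pi_1(U)/V$ in which $\ell$ is central. Under this identification the winding number of $f$ is $\lk$.
\end{prop}

\begin{proof}
By (\ref{eq:euler}) and (i), $\Sigma\subset\{x=y=0\}$. By (i) a multiple factor of $P$ vanishes on this line, so equality holds.

Take a small $r>0$ and put $R=\epsilon/r$. In the coordinates $(x,u,v)$ the space $W^*\setminus X$ contains the product $\{|x|=r\}\times M^+$. By Lemma \ref{lem:V} the loops of $M^+$ generate the group of the fibre in Lemma \ref{lem:slice}. Hence
\[ \pi_1(W^*\setminus X)=\big(\pi_1(U)/V\big)\times\langle\omega\rangle, \]
where $\omega$ is the class of the circle $|x|=r$. To obtain $\pi_1(W\setminus X)$ we kill a meridian of $\{x=0\}$. Such a meridian is $x=re^{i\phi}$, with $(y,z)=(y_0,z_0)$ fixed and general. Along it $(u,v)=r^{-1}e^{-i\phi}(y_0,z_0)$. For small $r$ it lies in the above product, and it represents $\omega\ell^{-1}$. Killing this class gives the stated quotient.

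If $W'\subset W$ is a smaller neighbourhood of the same shape, we can use the same $r$ for both. The description just found shows that $\pi_1(W'\setminus X)\to\pi_1(W\setminus X)$ is an isomorphism. By nesting these neighbourhoods alternately with Milnor balls we get $\pi_1(W\setminus X)\cong\Gamma_f$. Finally, on $M^+$ the functions $p-x^k$ and $p$ are homotopic as maps to $\C^*$.
\end{proof}

\subsection{Coloured curves on a Galois covering}\label{ss:col}
Fix a Wirtinger group $\Pi$ with finite commutator subgroup, and let $Q$ be as in Lemma \ref{lem:As}(b). Let $Q_1,\dots,Q_r$ be the conjugacy classes in $Q$, and choose $b_j\in Q_j$. Let $G$ be the quotient of $\Pi$ by its centre. It is a finite group, and it acts on $Q$ by conjugation.

Choose a sequence $a_1,\dots,a_l$ in $Q$ which contains every element of $Q$ and has central product. For example, repeat each element $|G|$ times. Take distinct points $c_1,\dots,c_l\in\C$, and a standard system of meridians about them whose product is a large circle. Let $\rho_0:\pi_1(\C\setminus\{c_i\})\to\Pi$ send the $i$--th meridian to $a_i$.

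The induced surjection onto $G$ defines a Galois covering $\nu:C\to\PP^1$ of smooth projective curves. Put $S=\nu^{-1}\{c_1,\dots,c_l\}$. For $y\in S$, a path from the base point of $C$ to $y$ determines a meridian of $\nu(y)$. We call its image under $\rho_0$ the \emph{colour} of $y$. This element of $Q$ does not depend on the path, because $\rho_0$ takes central values on the loops which lift to loops. If $y$ has colour $a$, then $gy$ has colour $gag^{-1}$, and the stabilizer of $y$ is generated by the image of $a$. Every element of $Q$ occurs as a colour.

Let $Y=\PP^1\times C$, and let $\pi:Y\to\PP^1\times\PP^1$ be the quotient by $G$. Put
\[ E=\big(\PP^1\times(S\cup\nu^{-1}(\infty))\big)\cup\big(\{\infty\}\times C\big). \]
Let $H$ be a high multiple of an ample divisor on $Y$. Then its sections separate $1$--jets at any three points, and
\begin{equation}\label{eq:pos}
H^2>H\cdot(\PP^1\times S).
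\end{equation}

\begin{lemma}\label{lem:gen}
For general $Z_1,\dots,Z_r\in|H|$ the translates $gZ_j$, $g\in G$, are distinct smooth irreducible curves, which meet $E$ transversally at smooth points of $E$. Off $\PP^1\times S$ they form, together with $E$, a normal crossing divisor. If some translate passes through a point $q\in\PP^1\times S$, then the translates through $q$ form one orbit of the stabilizer of $q$, and they are pairwise transversal.
\end{lemma}

\begin{proof}
Smoothness, irreducibility and transversality to $E$ follow from Bertini's theorem. The group $G$ acts freely off $\PP^1\times S$. So at a point $q$ of this open set, conditions on the $1$--jets of up to three translates are independent. A triple point or a tangency imposes three conditions, while $q$ has two parameters. Two translates meeting on $E$ impose two conditions, while $q$ has one parameter. Hence none of these occurs.

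Let $q\in\PP^1\times S$ lie on $gZ_j$ and $g'Z_{j'}$. The same count gives $j=j'$ and $g^{-1}q=g'^{-1}q$. It also shows that $gZ_j$ is not tangent at $q$ to a fibre of either projection of $Y$. The stabilizer of $q$ acts trivially on the tangent line of $\PP^1$ and faithfully on that of $C$. So the translates through $q$ have distinct tangents.
\end{proof}

We give the curve $\PP^1\times\{y\}$, $y\in S$, the colour of $y$. We give $gZ_j$ the colour $gb_jg^{-1}$. An intersection point of coloured curves is called \emph{good} if all coloured curves through it have the same colour, and \emph{bad} otherwise. This notion is $G$--invariant. The last statement of Lemma \ref{lem:gen} gives:
\begin{equation}\label{eq:good}
\mbox{if $\PP^1\times\{y\}$ and $gZ_j$ have equal colours, they meet only at good points.}
\end{equation}

Let $(u_0,v_0)$ be the coordinates on $\C^2\subset\PP^1\times\PP^1$. Let $t_j$ be a reduced equation of $T_j=\pi(Z_j)\cap\C^2$. Put $e=2|G|$ and
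\[ p_0=\prod_{i=1}^l(v_0-c_i)\cdot\prod_{j=1}^rt_j^{\,e},\qquad U_0=\{p_0\neq0\}. \]
The element $z_j=b_j^{\,e}$ is central, hence it equals $a^e$ for all $a\in Q_j$. Let $\lk_j$ be the winding number of $t_j$. We define a surjective homomorphism
\begin{equation}\label{eq:rho}
\rho:\pi_1(U_0)\to\Pi,\qquad \rho(g)=\rho_0\big((v_0)_*g\big)\cdot\prod_jz_j^{\,\lk_j(g)} .
\end{equation}
The group of the covering $\pi^{-1}(U_0)\to U_0$ is the preimage of the centre of $\Pi$ under $\rho$.

We need the following case of Nori's weak Lefschetz theorem \cite[WLT, part C]{No}. Let $Z$ be a smooth connected curve with $Z^2>0$ on a smooth projective surface $Y'$. Let $E'\subset Y'$ be any curve, possibly containing $Z$. Then $\pi_1(O\setminus E')\to\pi_1(Y'\setminus E')$ is onto for every connected open neighbourhood $O$ of $Z$.

\begin{lemma}\label{lem:Nori}
Let $Z_j^\circ$ be the complement in $Z_j$ of a finite set, which contains the points lying on $E$ or on another translate. Then the loops of a thin normal circle bundle of $Z_j^\circ$ generate $\pi_1(\pi^{-1}(U_0))$.
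\end{lemma}

\begin{proof}
Blow up the points where the translates meet $\PP^1\times S$. By Lemma \ref{lem:gen} the complement $E'$ of $\pi^{-1}(U_0)$ becomes a simple normal crossing divisor. By (\ref{eq:pos}) the strict transform $Z$ of $Z_j$ has positive self--intersection. For a suitable tubular neighbourhood $O$ of $Z$, the space $O\setminus E'$ retracts onto a circle bundle over $Z\setminus{\rm Sing}(E')$. So Nori's theorem applies. Removing further points from the base does not change the image of the fundamental group.
\end{proof}

\subsection{Removing the bad points}\label{ss:remove}
Choose linear coordinates $(u_1,v_1)$ on $\C^2$ such that $u_1$ is non--constant on each component of $\{p_0=0\}$ and separates the images of the intersection points of the coloured curves. Let $b$ be the monic polynomial with simple zeros at the values of $u_1$ on the bad points. After a translation of $v_1$, the points $(u_1,v_1)=(c,0)$ with $b(c)=0$ lie in $U_0$. Define $\beta:\C^2\to\C^2$ and $p$ by
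\[ (u_1,v_1)=\beta(u,v)=\big(u,\ b(u)(v+u^{d})\big),\qquad p=p_0\circ\beta . \]
For $d\gg0$ condition (i) of \ref{ss:V} holds, and (ii) holds because $e\geq2$.

The map $\beta$ is an isomorphism over $\Omega=\{b(u_1)\neq0\}$. It contracts the lines $\{u=c\}$, $b(c)=0$, to points of $U_0$. So it identifies $D=\{p=0\}$ with $\{p_0=0\}\cap\Omega$. The groups $\pi_1(U)$ and $\pi_1(U_0)$ are both obtained from $\pi_1(U_0\cap\Omega)$ by killing the same loops, namely the small circles about the points $(c,0)$ in the line $v_1=0$. Hence $\beta_*:\pi_1(U)\to\pi_1(U_0)$ is an isomorphism, and we regard $\rho$ as defined on $\pi_1(U)$.

For $a\in Q$ let $D_a\subset\pi^{-1}(\Omega)$ be the union of the curves of colour $a$. Since the bad points have been removed, $\pi^{-1}(D)$ is the disjoint union of the $D_a$. \emph{Each $D_a$ is connected.} Indeed, it contains curves of both kinds. Any two curves of different kinds meet, because $H$ is ample. By (\ref{eq:good}) they meet at good points, and these lie over $\Omega$. Thus the connected components of $D$ are the sets $\pi(D_{b_j})$, and condition (iii) holds as well.

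\subsection{Computation of the group}

\begin{prop}\label{pr:iso}
The homomorphism $\rho$ induces an isomorphism $\pi_1(U)/V\cong\Pi$. Moreover, $\rho(\ell)$ is central and $\deg\circ\rho=\lk$.
\end{prop}

\begin{proof}
The $D_a$ are disjoint closed sets and $\pi$ is finite. So for a small open neighbourhood $N\subset\Omega$ of $D$, different $D_a$ lie in different components of $\pi^{-1}(N)$. We discard the components of $N$ which miss $D$. Then $N$ has components $N_j\supset\pi(D_{b_j})$, $1\leq j\leq r$.

Let $\tilde N_j$ be the component of $\pi^{-1}(N_j)$ which contains $D_{b_j}$. Its stabilizer in $G$ is the stabilizer of $b_j$. Map $\Pi_j=\pi_1(N_j\setminus D)$ to $\pi_1(U)$ using a path whose lift ends in $\tilde N_j$. Since $\tilde N_j\setminus D_{b_j}$ is connected, the image of $\Pi_j$ in $G$ is exactly this stabilizer. By Lemma \ref{lem:Nori}, the image of $\Pi_j$ in $\pi_1(U)$ contains the kernel of $\pi_1(U)\to G$. Therefore
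\begin{equation}\label{eq:cent}
{\rm im}\big(\Pi_j\to\pi_1(U)\big)=\rho^{-1}(\mbox{the centralizer of $b_j$}).
\end{equation}

Let $I_j$ be the kernel of $\Pi_j\to\pi_1(N_j)$. It is generated by meridians of $D$, and $V$ is normally generated by the images of the groups $I_j\cap\ker(\lk)$. A meridian in $\Pi_j$ of a line $\{v_0=c_i\}$ has $\lk=1$. By the definition of the colours, $\rho$ sends it to $b_j$. A meridian of $T_j$ has $\lk=e$, and by (\ref{eq:rho}) it goes to $b_j^{\,e}$. Hence $\rho(g)=b_j^{\,\lk(g)}$ for all $g\in I_j$. It follows that $\rho$ factors through $\Gamma=\pi_1(U)/V$. As meridians generate $\pi_1(U)$, it also follows that $\deg\circ\rho=\lk$.

Fix a meridian $\gamma_j\in\Pi_j$ of one of the lines. In $\Gamma$ every $g\in I_j$ equals $\gamma_j^{\,\lk(g)}$. So $\Gamma$ is generated by the conjugates of $\gamma_1,\dots,\gamma_r$. Applying this to the elements $g\gamma_jg^{-1}$, $g\in\Pi_j$, we see that $\gamma_j$ commutes in $\Gamma$ with the image of $\Pi_j$. By (\ref{eq:cent}), $\rho$ therefore maps the conjugacy class of $\gamma_j$ in $\Gamma$ bijectively onto $Q_j$.

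Let $\sigma:Q\to\Gamma$ be given by the inverse bijections. For $a,a'\in Q$ the element $\sigma(a)\sigma(a')\sigma(a)^{-1}$ is conjugate to $\sigma(a')$ and maps to $aa'a^{-1}$. Hence it equals $\sigma(aa'a^{-1})$. So $\sigma$ extends to a homomorphism $\Pi=\As(Q)\to\Gamma$. It is surjective, and $\rho\circ\sigma={\rm id}$. Thus $\rho:\Gamma\to\Pi$ is an isomorphism.

Finally, $v_0\circ\beta$ is a non--constant polynomial, so $|v_0|$ is large along $\ell$. Hence $\rho_0((v_0)_*\ell)$ is a power of the central element $a_1\cdots a_l$. By (\ref{eq:rho}), $\rho(\ell)$ is central.
\end{proof}

Propositions \ref{pr:Gamma} and \ref{pr:iso} together give the following.

\begin{thm}\label{th:C3}
Let $\Pi$ be a Wirtinger group with finite commutator subgroup. Then there is a line singularity $f$ in $\C^3$, and an isomorphism $\Gamma_f\cong\Pi$ which carries the winding number of $f$ to $\deg$.
\end{thm}

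\begin{cor}\label{cor:finite}
For a finite group $G_0$ the following are equivalent:

(a) $G_0\cong\pi_1(F)$ for a reduced germ in some number of variables;

(b) $G_0$ is the commutator subgroup of a Wirtinger group with abelianization $\Z$;

(c) $G_0\cong\pi_1(F)$ for a line singularity in $\C^3$.
\end{cor}

\begin{proof}
If (a) holds, then $r=1$ by (\ref{eq:coinv}). So $\pi_1(F)$ is the commutator subgroup of $\Gamma_f$, which gives (b). By Theorem \ref{th:C3}, (b) implies (c). Clearly (c) implies (a).
\end{proof}

\section{The list of the homology groups}

\subsection{The module $H_1(F)$}

\begin{prop}\label{pr:mod}
Let $A$ be a $\Lambda$--module, finitely generated over $\Z$, such that $(t-1)A$ is finite. Then $A\cong H_1(F)$ as a $\Lambda$--module for some line singularity in $\C^3$ if and only if $A/(t-1)A$ is free.
\end{prop}

\begin{proof}
The condition is necessary by (\ref{eq:coinv}). Assume that $A/(t-1)A\cong\Z^{r-1}$, and fix a basis of this group. In $\Pi'=A\rtimes\langle t\rangle$ let $Q$ be the set of pairs $(\alpha,t)$ such that the class of $\alpha$ is zero or a basis vector. This set is finite, it generates $\Pi'$, and it consists of $r$ conjugacy classes. By Lemma \ref{lem:As}(a) and Theorem \ref{th:C3} there is a line singularity with $\Gamma_f=\As(Q)$. Then $A'=H_1(F)$ is the abelianization of $\ker(\deg)$, and $t$ acts on it by conjugation with $e_{(0,t)}$.

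The map $\varphi$ of \ref{ss:wirt} induces a surjection $A'\to A$. Its kernel $A''$ is the image of the central subgroup $\ker\varphi$, so $t=1$ on $A''$. Denoting invariants by a superscript $t$, we have the exact sequence
\[ (A')^t\to A^t\to A''\to A'/(t-1)A'\to A/(t-1)A\to0 . \]
The last two groups are free of rank $r-1$, hence the map between them is injective. An element of $A^t$ commutes with $(0,t)$. By (\ref{eq:As}), any lift of it to $\As(Q)$ commutes with $e_{(0,t)}$. So the first map is onto, and $A''=0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{th:main}
Let $A$ be a finitely generated abelian group.

(a) For every $n\geq3$ there is a line singularity in $\C^{n+1}$ with $H_{n-1}(F)\cong A$.

(b) There is a line singularity in $\C^3$ with $H_1(F)\cong A$, unless $A$ is finite and some $\Z_{2^i}$, $i\geq1$, occurs exactly once in its primary decomposition. In this exceptional case no reduced germ has $H_1(F)\cong A$.
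\end{thm}

\begin{proof}
(a) For $n=3$ this is Theorem \ref{th:C4}. Adding the square of a new variable preserves the critical locus. It replaces $F$, up to homotopy, by its suspension \cite{Sa}.

(b) Assume that $A=H_1(F)$ is finite. By (\ref{eq:coinv}), $t-1$ is an automorphism of $A$. Let $A[2]$ be the kernel of multiplication by $2$. If $\Z_{2^i}$ occurs exactly once, then
\[ (A[2]\cap2^{i-1}A)/(A[2]\cap2^iA)\cong\Z_2 . \]
Both $t$ and $t-1$ induce automorphisms of this group, which is impossible.

In the remaining cases we define an automorphism $t$ of $A$ to which Proposition \ref{pr:mod} applies. First let $A$ be finite. On its odd part take $t=-1$. On a summand $(\Z_{2^i})^j$, $j\geq2$, take the companion matrix of $t^j-t+1$. This polynomial has value $1$ at $0$ and at $1$. So both $t$ and $t-1$ are invertible on $A$.

If $A$ is infinite, write $A=\Z^j\oplus\Z_{d_1}\oplus\dots\oplus\Z_{d_l}$ with $j\geq1$ and $d_{i+1}\mid d_i$. Let $g_0$ be a basis vector of $\Z^j$, and let $g_i$ generate $\Z_{d_i}$. Let $\vartheta$ send $g_i$ to $g_{i+1}$ for $0\leq i<l$, and the other generators to zero. It is nilpotent, so $t=1+\vartheta$ is an automorphism. Furthermore, $(t-1)A$ is the torsion subgroup of $A$.
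\end{proof}

The torsion of $H_{n-1}(F)$ is that of $H^n(F)$. Hence for every $n\geq2$, every finite abelian group is the torsion subgroup of $H^n(F)$ for some line singularity in $\C^{n+1}$. This answers the question of \cite{Ma}.

For $n\geq3$ the theorem also classifies homotopy types up to $n$--spheres. Indeed, an $(n-2)$--connected finite complex of dimension at most $n$ is homotopy equivalent to the wedge of the Moore space $M(H_{n-1},n-1)$ with some $n$--spheres. So any such complex and a suitable Milnor fibre of a line singularity become homotopy equivalent after adding $n$--spheres to one of them.

\section{Examples}

\subsection{The real projective plane}
Let $K$ be the six--vertex triangulation of the real projective plane. It contains all $15$ edges and $10$ of the $20$ possible triangles. In \ref{ss:D} we get $d=6$ and $e=12$. Theorem \ref{th:C4} gives a line singularity in $\C^4$ with $H_2(F)=\Z_2$. This is the smallest group excluded for $n=2$.

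\subsection{Cyclic groups of odd order}
Let $m\geq3$ be odd, and put $g=x^{m-2}yz+y^m$. We claim that
\[ f=(y^m-x^m)^2g^2-2x^{2m}(y^m+x^m)\,g+x^{4m} \]
is a line singularity with $\pi_1(F)=\Z_m$. It is homogeneous, and it is quadratic in $z$. Groups of plane curves of this kind were studied by Degtyarev \cite{Deg}. We give a direct verification.

Set $p_0=(u^m-1)^2v^2-2(u^m+1)v+1$ and $\xi=(u^m-1)^2v-(u^m+1)$. Then
\[ (u^m-1)^2\,p_0=\xi^2-4u^m , \]
and the only singular point of $\{p_0=0\}$ is $(0,1)$. We remove it as in \ref{ss:remove}, by passing to $p=p_0(u,uv+u^m)$. The curve $\{p=0\}$ is smooth, its leading form is $u^{4m}$, and $f$ is the homogenization of $p$. Hence $\Sigma$ is the $z$--axis. Since $\C^3\setminus\{xf=0\}\cong\C^*\times U$, the group $\Gamma_f$ is the largest quotient of $\pi_1(U)=\pi_1(\{p_0\neq0\})$ in which $\ell$ is central.

Let $G_m$ be the group of the complement of $\{\xi^2=4u^m\}$, that is, of the $(2,m)$ torus knot. It is generated by two conjugate meridians $\gamma_1,\gamma_2$. In the coordinates $(u,\xi)$ the lines $u^m=1$ are general fibres of the projection to $u$. So by van Kampen's method, the group of $\{(u^m-1)p_0\neq0\}$ is the product of $G_m$ with the free group on the meridians $\lambda_1,\dots,\lambda_m$ of these lines. In the $(u,v)$--plane the meridian of the $i$--th line is conjugate to $\gamma_1^2\lambda_i$. Hence $\pi_1(U)$ is obtained from $G_m$ by making $\gamma_1^2$ central, and $\lambda_i=\gamma_1^{-2}$.

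Along $\ell$ we have $\xi\sim u^{3m}$. So the component of $\ell$ in $G_m$ is the central element $(\gamma_1\gamma_2)^{3m}$, and $\Gamma_f=\pi_1(U)$. The central subgroup $\langle\gamma_1^2\rangle$ injects into the abelianization $\Z$, and the quotient by it is dihedral of order $2m$. Thus $\pi_1(F)=\Z_m$, and the monodromy acts by $-1$.

\subsection{Superperfect groups}
Let $G_0$ be a finite group with $H_1(G_0)=H_2(G_0)=0$, for instance $SL_2({\mathbb F}_5)$. Its quotient by the intersection of its maximal normal subgroups is a product of non--abelian simple groups. Hence some $g\in G_0$ lies in no proper normal subgroup. The conjugacy class $Q$ of $(g,1)$ then generates $G_0\times\Z$. The central extension $\As(Q)\to G_0\times\Z$ is an isomorphism on $H_1$, and $H_2(G_0\times\Z)=0$. By the five--term exact sequence it is an isomorphism. By Corollary \ref{cor:finite}, $G_0$ is the fundamental group of the Milnor fibre of a line singularity in $\C^3$.

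\end{document}
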